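\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\bT{{\mathbb T}}
\def\bV{{\mathbb V}}
\def\fZ{{\mathfrak Z}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cF{{\cal F}}
\def\cJ{{\cal J}}\def\cL{{\cal L}}\def\cN{{\cal N}}\def\cO{{\cal O}}
\def\cQ{{\cal Q}}\def\cV{{\cal V}}\def\cY{{\cal Y}}
\def\Aff{\operatorname{Aff}}
\def\Pf{\operatorname{Pf}}
\def\End{\operatorname{End}}

\title{Instanton tadpoles in (0,2) linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient of the worldsheet instanton superpotential at heterotic compactifications described by (0,2) gauged linear sigma models. The known vanishing theorems control the superpotential along the parameters of the linear model, but a vacuum must be a critical point in every direction. We show that in any smooth geometric phase of an anomaly-free Abelian model the tadpole of every massless gauge singlet vanishes in each instanton sector. This includes non-toric K\"ahler classes, non-polynomial complex structures and non-monad deformations of the bundle. An example on the Schoen threefold shows that the cancellation can fail at second order.
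\end{abstract}

\section{Introduction}

A stable bundle $\cV$ on a Calabi--Yau threefold $M$, subject to the Bianchi identity, gives a heterotic vacuum in sigma model perturbation theory. Worldsheet instantons then add a superpotential $W$ for the moduli \cite{DSWW}, and the vacuum survives if $W=dW=0$. Silverstein and Witten \cite{SW} argued that compactifications obtained from gauged linear sigma models \cite{Phases} pass this test (see also \cite{BS}). Beasley and Witten \cite{BW} traced the cancellation among curves to a residue theorem.

Bertolini and Plesser \cite{BP} pointed out that the argument of \cite{BW} needs compact instanton moduli spaces after the superpotential couplings are switched off, which generically fails. They proved a vanishing theorem under two conditions on the gauge charges. These conditions are still the working criterion for stability \cite{Proto}, although linear relations among instanton amplitudes have been observed in models that violate them \cite{BLOR2}.

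There is a second gap, present even when the conditions hold. These arguments give $W=0$ on the parameter space of the linear model, which is usually a proper subspace of the classical moduli space. The threefold may have K\"ahler classes that do not come from the toric ambient space, and complex structure deformations that are not polynomial. The bundle may have deformations that are not monads. A term in $W$ linear in any of these fields would remove the vacuum. Such fields are not protected in general: instantons can give masses to bundle moduli \cite{AP}, and non-toric classes can separate curves that would otherwise cancel \cite{BO,BLOR1}.

In this note we close both gaps. We show that the tadpole of \emph{every} massless singlet vanishes in \emph{every} gauge instanton sector, assuming only anomaly cancellation and smoothness of the geometric phase. For example, the rigid curves $C$ of an indecomposable degree, with amplitudes $W_C$, satisfy
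\begin{equation}\label{friedman}
\sum_C W_C\,[C]=0\quad\text{in }H_2(M,\C),
\end{equation}
and the first variation of $\sum_C W_C$ vanishes along every deformation of $(M,\cV)$ that is allowed in perturbation theory. The result is optimal. We give a model in the class of \cite{BP} in which $W$ has a nonzero quadratic term.

As in \cite{BW,BP}, we take from physics the localization of the half-twisted path integral onto zero modes, together with the usual identification of moduli with vertex operators. The tadpole is then a well-defined number in algebraic geometry, and we prove that it is zero. The reading of the instanton measure as a residue is due to \cite{BW}. Our moduli spaces are spaces of quasimaps \cite{CKM}, and the auxiliary compactification we use is similar to those in quasimap wall-crossing \cite{Zhou}. Our description of vertex operators is a first-order form of the formal loop construction of \cite{KV}.

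Section \ref{s:model} fixes the class of models. Section \ref{s:argument} constructs the instanton measure and works out the example. Section \ref{s:theorem} contains the theorem, its consequences for curves and an extension to non-Abelian groups. Section \ref{s:outlook} lists open questions. Technical facts about determinants are collected in the appendix.

\section{The linear model}\label{s:model}

We use the notation of \cite{BP}. The gauge group is $U(1)^R$, with complexification $G$. There are $m$ neutral chiral multiplets $\Sigma_\mu$, chiral multiplets $\Phi^i$ and $P^\alpha$ of charges $q_i$ and $-m_\alpha$, and Fermi multiplets $\Gamma^I$ and $\Lambda^A$ of charges $Q_I$ and $-d_A$. The massive spectator pair plays no role and we omit it. The couplings are polynomials in $\phi$ that satisfy
\begin{equation}\label{susy}
\sum_I J_{I\alpha}E^{I\mu}+\sum_A H_AE^{A\mu}_\alpha=0 .
\end{equation}
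Anomaly cancellation requires
\begin{equation}\label{anom}
\begin{gathered}
\sum_i q_i=\sum_A d_A,\qquad \sum_I Q_I=\sum_\alpha m_\alpha,\\
\sum_i q_i^aq_i^b-\sum_A d_A^ad_A^b=\sum_I Q_I^aQ_I^b-\sum_\alpha m_\alpha^am_\alpha^b .
\end{gathered}
\end{equation}
By a \emph{smooth geometric phase} we mean a choice of Fayet--Iliopoulos parameters with the following properties.
\begin{enumerate}
\item On the semistable part of $\{H_A=0\}$ the group $G$ acts freely and $dH$ is surjective. The quotient $M$ is a connected projective threefold with $H^1(\cO_M)=H^2(\cO_M)=0$.
\item On $M$ the map $E$ is injective and the map $J$ is surjective, so that $\cV=\ker J/\operatorname{im}E$ is a vector bundle.
\end{enumerate}
We fix a holomorphic three-form $\Omega_M$. We do not require the ambient toric variety to be Fano, and we impose no condition on the position of the $m_\alpha$ or of $\sum d_A-\sum m_\alpha$ relative to its K\"ahler cone. Stability of $\cV$ is needed for a vacuum, but it is not used in the proof.

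Let $\fZ$ be the quotient stack $[\{H_A=0\}/G]$. It includes the unstable points and contains $M$ as an open subset. We take zero loci in the derived sense, which means that we keep the Koszul complex of the equations. Physically, we keep the fermions that impose them. On $\fZ$ there are two complexes in degrees $-1,0,1$,
\begin{equation}\label{complexes}
\begin{aligned}
\bT&=\big[\,\cO^R\xrightarrow{\ q\phi\ }\oplus_i\cO(q_i)\xrightarrow{\ dH\ }\oplus_A\cO(d_A)\,\big],\\
\bV&=\big[\,\cO^m\xrightarrow{\ E\ }\oplus_I\cO(Q_I)\xrightarrow{\ J\ }\oplus_\alpha\cO(m_\alpha)\,\big].
\end{aligned}
\end{equation}
The first is the tangent complex, and the second is a complex because of (\ref{susy}). On $M$ they reduce to $T_M$ and $\cV$.

\section{The argument}\label{s:argument}

The derivative of $W$ along a singlet is the one-point function of its vertex operator on the sphere, divided by the volume of the conformal group. We place the operator at $z=\infty$. This leaves the group $\Aff$ of translations and scalings of $z$. For a toric K\"ahler class, the one-point function in the sector with instanton numbers $n_a$ is $n_aW_n$. It replaces the three-point function $n_an_bn_cW_n$ used in \cite{BW,BP}.

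The gain is that an operator defined only in the geometric phase now requires the fields to lie in $M$ at just one point of the worldsheet. The instanton can shrink to zero size elsewhere. Dividing by scalings amounts to a contour integral in the complexified size. We will see that in the gauge theory the integrand is regular at zero size, so the contour can be contracted.

\subsection{The measure}

Let $Y_n$ be the derived space of maps $f:\P^1\to\fZ$ of degree $n\neq0$ with $f(\infty)\in M$. Evaluation at $\infty$ maps $Y_n$ to $M$, with relative tangent complex $R\Gamma(f^*\bT(-\infty))$. For a complex $\cF$ on $\P^1$ we write
\begin{equation}
\lambda(\cF)=\det R\Gamma\big(\P^1,\cF(-\infty)\big).
\end{equation}
The twist by $\cO(-\infty)\cong K^{1/2}$ is the spin of the left-moving fermions.

\emph{The complexes $R\Gamma(f^*\bT(-\infty))$ and $R\Gamma(f^*\bV(-\infty))$ have cohomology only in degrees $0$ and $1$.} Indeed, $f$ takes values in $M$ outside a finite set. The cohomology sheaves of $f^*\bT$ and $f^*\bV$ in degrees $\pm1$ are therefore torsion. In degree $-1$ they are subsheaves of vector bundles, so they vanish. In degree $1$ they have no $H^1$. This proves the claim. For $\bV$, the two excluded groups are the $\sigma$ zero modes and the dual of the $p$ zero modes. The flat directions found in \cite{BP} are thus absent as long as the couplings are kept on.

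Both complexes have Euler characteristic zero by the linear conditions in (\ref{anom}). Hence $Y_n$ has virtual dimension three, and $K_{Y_n/M}=\lambda(f^*\bT)^{-1}$. Moreover $R\Gamma(f^*\bV(-\infty))$ is locally a square matrix. Its determinant is a regular section $\Pf$ of $\lambda(f^*\bV)^{-1}$.

The quadratic condition in (\ref{anom}) identifies the two lines. Every $G$-bundle of degree $n$ on $\P^1$ is isomorphic to a fixed one with automorphism group $G$. This group acts on $\lambda(\cO(Q))$ with charge $(Q\cdot n)Q$. The alternating sums of these charges over the terms of $\bT$ and of $\bV$ agree, so
\begin{equation}\label{GS}
\bigotimes_k\lambda(\bT^k)^{(-1)^k}\cong\bigotimes_k\lambda(\bV^k)^{(-1)^k}
\end{equation}
on the stack of gauge bundles. The isomorphism is unique up to a constant depending on $n$. Since the total degrees vanish, we can replace $\cO(-\infty)$ by the $SL_2$-equivariant bundle $K^{1/2}$. As $SL_2$ has no characters, (\ref{GS}) is invariant, in particular under $\Aff$. The instanton measure is the resulting invariant section
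\begin{equation}\label{measure}
\Pf\cdot\,\Omega_M\in H^0(Y_n,K_{Y_n}).
\end{equation}

A smooth rational curve $C$ with normal bundle $\cO(-1)^{\oplus2}$ will be called \emph{rigid}. Its parametrizations form an open subset $PGL_2\subset Y_n$. There the form (\ref{measure}) does not depend on the reference point $\infty$, because the dependence would be a holomorphic function on $\P^1$. It is therefore $W_C$ times a fixed invariant volume form. The number $W_C$ is the usual ratio of determinants \cite{WittenD,BW}, and it is nonzero exactly when $\cV|_C$ is trivial.

\subsection{An example}\label{ss:example}

Let $M$ be the Schoen threefold in $\P^1\times\P^2\times\P^2$, with coordinates $x,u,u'$ and equations
\begin{equation}
H_1=x_0a_0(u)+x_1a_1(u),\qquad H_2=x_0a'_0(u')+x_1a'_1(u'),
\end{equation}
where the $a$'s are generic cubics. Only three of its $19$ K\"ahler classes are toric. We give the fields the charges of the (2,2) model, so (\ref{anom}) holds. Neither $p$ nor the spectator has zero modes, and the argument of \cite{BP} applies.

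Choose $3\times3$ matrices $A,A'$, and set $X=(Au)\cdot\partial_u$ and $X'=(A'u')\cdot\partial_{u'}$. With $a=(a_0,a_1)$ and $a'=(a'_0,a'_1)$, take
\begin{equation}
E=\begin{pmatrix}x&0&0\\ Au&u&0\\ A'u'&0&u'\end{pmatrix},\qquad
J=\begin{pmatrix}a-Xa&\partial_uH_1&0\\ a'-X'a'&0&\partial_{u'}H_2\end{pmatrix}.
\end{equation}
The rows of $JE$ are $(H_1,3H_1,0)$ and $(H_2,0,3H_2)$, so (\ref{susy}) can be solved. For small $A,A'$ the bundle $\cV$ is a deformation of $T_M$, and it is stable because stability is an open condition.

In the sector $n=(1,0,0)$ the fields $u,u'$ are constant and $x$ is linear in $z$, given by a $2\times2$ matrix $g$. The curves are $C_{ij}=\P^1\times\{p_i\}\times\{p'_j\}$, where $p_i$ and $p_j'$ run over the nine base points of the two pencils of cubics. The complex $R\Gamma(f^*\bV(-\infty))$ reduces to the $2\times2$ matrix with rows $a-Xa$ and $a'-X'a'$.

Use affine coordinates on each $\P^2$ that contain all the base points, and let $\Delta,\Delta'$ be the Jacobians of $a,a'$. The four equations $ag=a'g=0$ have Jacobian $(\det g)^2\Delta\Delta'$. The factor $(\det g)^{-2}$ completes the invariant volume form. Up to a common constant,
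\begin{equation}
W_{C_{ij}}=\det(\nu_i,\nu'_j),\qquad
\nu_i=\frac{Xa}{\Delta}(p_i),\qquad \nu'_j=\frac{X'a'}{\Delta'}(p'_j).
\end{equation}
Since $Xa$ is a pair of cubics, the Euler--Jacobi formula gives $\sum_i\nu_i=0$. Likewise $\sum_j\nu_j'=0$.

The threefold maps to the blow-up of each $\P^2$ at its nine points. The preimage $D_k$ of the exceptional curve over $p_k$ satisfies $D_k\cdot C_{ij}=-\delta_{ik}$, and similarly for the second factor. Moving the complexified K\"ahler class along these divisors weights $C_{ij}$ by $e^{t_i+t_j'}$. If $q$ is the toric instanton factor, the sum over the $81$ curves is
\begin{equation}\label{schoen}
\begin{aligned}
W&=q\det\Big(\sum_i(e^{t_i}-1)\nu_i,\ \sum_j(e^{t'_j}-1)\nu'_j\Big)\\
&=q\sum_{i,j}\det(\nu_i,\nu_j')\,t_it_j'+O(t^3).
\end{aligned}
\end{equation}
A holomorphic vector field on $\P^2$ can take arbitrary values at two distinct points, and $a_0,a_1$ are local coordinates at each $p_i$. For generic $A,A'$ the $\nu_i$ therefore span $\C^2$, as do the $\nu'_j$, and the Hessian of (\ref{schoen}) has rank four.

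Thus $W$ does not vanish identically, even in a model covered by \cite{BP}. What does vanish is its value and its gradient on the linear model locus. We now show that this is general.

\section{The vanishing theorem}\label{s:theorem}

\subsection{The instanton moduli space}\label{ss:moduli}

Set $n_i=q_i\cdot n$. A point of $Y_n$ is given, modulo $G$, by polynomials
\begin{equation}\label{poly}
\phi^i(z)=y^iz^{n_i}+\phi^i_1z^{n_i-1}+\dots+\phi^i_{n_i}
\end{equation}
that solve $H_A=0$. Here $y$ represents $f(\infty)\in M$, and $\phi^i=0$ if $n_i<0$. The scheme underlying $Y_n$ is therefore closed in the vector bundle over $M$ with fiber coordinates $\phi^i_k$. Under scalings, $\phi^i_k$ has weight $k$.

Let $Y_n^0$ be the locus $\phi^i=y^i(z-c)^{n_i}$, where the whole instanton has shrunk to one point. Introduce a coordinate $t$ of weight one, invariant under translations, and define
\begin{equation}\label{spaces}
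\cN_n=\big[(Y_n\setminus Y_n^0)/\Aff\big],\qquad
\widehat\cN_n=\big[\big((Y_n\times\C)\setminus(Y^0_n\times0)\big)/\Aff\big].
\end{equation}
The first space parametrizes instantons with one marked point. It is the divisor $t=0$ in the second.

\emph{Both spaces are proper Deligne--Mumford stacks.} To see this, let $y$ be in the image of $Y_n$. This image is the closed set where $y^i=0$ for all $n_i<0$. The charges of the nonzero $y^i$ span the charge space, because $G$ acts freely. As $n\neq0$, one of these coordinates has $n_i>0$. Over the open set where it is nonzero, a translation by $c$ shifts $\phi^i_1$ by $n_icy^i$. The condition $\phi^i_1=0$ is therefore a slice for translations, and it meets $Y^0_n$ in the locus where all $\phi^j_k$ vanish. Over this open set, $\widehat\cN_n$ is then closed in the weighted projective bundle with coordinates $(\phi^j_k,t)$. Hence it is proper over $M$, and $M$ is projective.

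\subsection{The vertex operators}\label{ss:operators}

Let $\cA$ be the sheaf of infinitesimal automorphisms of $M$ together with the gauge bundle and $\cV$,
\begin{equation}
0\to\cO^R\oplus\End\cV\to\cA\to T_M\to0 .
\end{equation}
The gauge line bundles deform uniquely with $M$, since $H^1(\cO_M)=H^2(\cO_M)=0$. Hence $H^1(\cA)$ is the space of all first-order deformations of $(M,\cV)$.

A local section $\xi$ of $\cA$ has an associated current. Inserting this current at $\infty$ means allowing the fields a simple pole there: near $\infty$ they are $\exp(\epsilon z\xi)$ applied to regular fields, with $\epsilon^2=0$. We use this as the definition of the insertion. To patch such insertions together, we treat all $\xi$ at once.

Let $\cJ$ be the bundle of one-jets of sections of $\cA$. Let $\cB=\operatorname{Spec}_M(\cO\oplus\cJ^\vee)$ be the first-order neighborhood of its zero section. A point of $\cB$ is a point $y\in M$ with an infinitesimal one-jet $\xi$ at $y$.

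Put $w=1/z$. Let $\cL\to\cB$ be the space of formal Laurent series in $M$ of the form $\exp(z\xi)\tilde x(w)$, where $\tilde x$ is regular and $\tilde x(0)=y$. If $v$ is the vector field underlying $\xi$, then in local coordinates these series are
\begin{equation}\label{loop}
x(w)=v(y)\,w^{-1}+\big(y+x_1\cdot\partial v(y)\big)+x_1w+x_2w^2+\cdots,
\end{equation}
with arbitrary $x_1,x_2,\dots$. Along such a series, $\exp(z\xi)$ also extends $T_M$, $\cV$ and the gauge bundle across $w=0$. Terms in $\xi$ that vanish to second order at $y$ change neither (\ref{loop}) nor these extensions, so one-jets suffice.

Define $\cY_n$ to be the space of maps $f:\C\to\fZ$ whose expansion at $\infty$ is a point of $\cL$, in the sector $n$. It comes with a map $j:\cY_n\to\cL$. Its restriction to $M\subset\cB$ is $Y_n$, so it is a nilpotent thickening of $Y_n$. Replacing $Y_n$ by $\cY_n$ in (\ref{spaces}) does not affect properness, and from now on $\cN_n$ and $\widehat\cN_n$ denote the thickened spaces.

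The group $\Aff$ acts compatibly on $\cB$, $\cL$ and $\cY_n$. The coordinates $x_k$ have weight $k$, and the fiber coordinates of $\cJ$ have weight $-1$. A translation by $c$ acts on $\tilde x$ by reparametrization and by $\exp(c\xi)$, so it moves $y$ infinitesimally.

Write $\bT_f$ and $\bV_f$ for the complexes on $\P^1$ obtained from $f^*\bT$ and $f^*\bV$ by the extensions above. The cohomological bounds of Section \ref{s:argument} are checked at closed points, so they still hold. Thus $K_{\cY_n/\cB}=\lambda(\bT_f)^{-1}$, and $\Pf$ is a regular section of $\lambda(\bV_f)^{-1}$.

In general $\xi$ does not preserve the maps in (\ref{complexes}), so (\ref{GS}) no longer identifies these two lines. The mismatch is local at $\infty$, however. We show in the appendix that
\begin{equation}\label{D}
\lambda(\bV_f)\otimes\lambda(\bT_f)^{-1}\cong j^*\cD ,
\end{equation}
where $\cD$ is an $\Aff$-equivariant line bundle on $\cL$. It is independent of $n$ and canonically trivial at $\xi=0$. The choice of a trivialization of $\cD$ is the choice of a normal ordering for the current.

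The dualizing sheaf of $\cB$ is $\omega_\cB=K_M\oplus(K_M\otimes\cJ)$. Its second summand extracts the first derivative with respect to $\xi$. A local operator is a section $S$ of $\omega_\cB\otimes\cD$ on $\cL$, and its measure is
\begin{equation}\label{insert}
\Pf\cdot\,j^*S,\qquad\text{a section of}\quad K_{\cY_n}:=K_{\cY_n/\cB}\otimes\omega_\cB .
\end{equation}
This is defined on all of $\cY_n$, including $Y_n^0$.

By (\ref{loop}), the operators of weight zero form the sheaf $K_M$, which we trivialize with $\Omega_M$. Those of weight one form an extension $\cQ'$ of $\cJ$ by the linear functions of $x_1$, that is, by $\Omega^1_M$. Restricting to the jets of actual sections of $\cA$ gives a subsheaf $\cQ\subset\cQ'$ with
\begin{equation}
0\to\Omega^1_M\to\cQ\to\cA\to0 .
\end{equation}
In local frames its sections are the currents
\begin{equation}
:\!v^k\beta_k\!:+:\!\bar\gamma\,h\,\gamma\!:+\,b_k\,\partial x^k
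\end{equation}
of the half-twisted sigma model \cite{WittenCDO,Tan}, with $h$ a matrix of functions, together with the $R$ gauge currents. The massless singlets are the classes in $H^1(\cQ)$; compare \cite{MS,AGS,DS}. They fit into the exact sequence
\begin{equation}
H^1(\Omega^1_M)\to H^1(\cQ)\to H^1(\cA)\to H^2(\Omega^1_M).
\end{equation}
So $H^1(\cQ)$ accounts for every K\"ahler class, and for every deformation of $(M,\cV)$ along which the anomaly stays cancelled. Nothing here requires a polynomial representative.

\subsection{The residue}\label{ss:residue}

It remains to divide by $\Aff$. The Haar measure in the direction of translations has weight one. Top forms on $[\cY_n/\Aff]$ therefore correspond to translation-invariant top forms of weight one on $\cY_n$.

The generator $L_1$ of translations lowers the weight by one. Taking invariants under scalings is exact, and the cohomology of the translation group is that of its Lie algebra. So the equivariant cohomology of weight-one operators is the hypercohomology of the two-term complex $L_1:\cQ'\to K_M$. There is an exact sequence
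\begin{equation}\label{lift}
H^0(K_M)\to{\mathbb H}^1\big(\cQ'\xrightarrow{L_1}K_M\big)\to H^1(\cQ')\to H^1(K_M)=0 .
\end{equation}
Every singlet $S\in H^1(\cQ)$ thus lifts to an equivariant class. In the frames above $L_1$ is the divergence of $v$, and the choice of lift is the choice of how $\Omega_M$ is normalized along the deformation.

Applying the equivariant map (\ref{insert}) to a lift gives a class
\begin{equation}\label{class}
\langle S\rangle\in H^1\big([\cY_n/\Aff],K\big).
\end{equation}
Here and below, $K$ denotes the dualizing complex shifted by the virtual dimension. The stack $\cN_n$ is proper and has virtual dimension one. Serre duality therefore supplies a trace on $H^1(\cN_n,K)$, and the \emph{tadpole} in the sector $n$ is
\begin{equation}\label{tadpole}
\tau_n(S)=\int_{\cN_n}\langle S\rangle .
\end{equation}

\begin{theorem}
Consider an Abelian (0,2) linear model that satisfies (\ref{susy}) and (\ref{anom}), in a smooth geometric phase. For every $n\neq0$, every $S\in H^1(M,\cQ)$ and every lift of $S$ in (\ref{lift}),
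\[
\tau_n(S)=0 .
\]
\end{theorem}

\begin{proof}
The class (\ref{class}) is defined before $Y^0_n$ is removed, and the form $dt/t$ is invariant under $\Aff$. Their product is therefore a class
\[
\langle S\rangle\wedge\frac{dt}{t}\in H^1\big(\widehat\cN_n,K(\cN_n)\big),
\]
with a simple pole along the divisor $\cN_n=\{t=0\}$. Its residue there is the restriction of $\langle S\rangle$ to $\cN_n$. Dualizing $\cO(-\cN_n)\to\cO\to\cO_{\cN_n}$ gives the exact sequence
\[
H^1\big(\widehat\cN_n,K(\cN_n)\big)\xrightarrow{\ \rm Res\ }H^1(\cN_n,K)\longrightarrow H^2(\widehat\cN_n,K).
\]
The second arrow is the trace map of the closed embedding, and it kills $\langle S\rangle$. By Section \ref{ss:moduli}, $\widehat\cN_n$ is proper. The trace of $\cN_n$ is therefore this arrow followed by the trace of $\widehat\cN_n$. Hence $\tau_n(S)=0$.
\end{proof}

In particular the theorem covers the two-parameter model of \cite{BP}, in which $p$ acquires zero modes when the couplings are switched off. One can also see why the argument stops at first order. A second operator would require $f$ to lie in $M$ at a second point. That condition fails when a point-like instanton reaches this point, so compactness is lost.

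\subsection{Rigid curves}

We now compare (\ref{tadpole}) with the familiar sum over curves. A rigid curve $C$ of degree $n$ gives a connected component $PGL_2/\Aff=C$ of $\cN_n$.

Take first a K\"ahler deformation $b\in H^1(\Omega^1_M)$. The operator $b_kx_1^k$ is translation invariant, so it has a canonical lift. By (\ref{measure}), its measure is $W_C\,b_kx_1^k$ times the invariant volume form. Contracting with the two generators of $\Aff$ leaves the one-form $W_C\,b|_C$. Up to a universal constant, the contribution of $C$ is
\begin{equation}\label{kahler}
W_C\int_Cb .
\end{equation}
This is the derivative of $W_C\exp\int_Cb$, as it should be.

For a general singlet, the contribution of $C$ is the first variation $\delta_SW_C$. This is the standard statement that an integrated vertex operator generates the deformation, and we recall its derivation. Cover an analytic neighborhood of $C$ by two contractible Stein sets. Represent $S$ by a divergence-free current on their overlap, with image $\xi$ in $\cA$. A map to the deformed background consists of maps from the two sides of a circle $\ell$, glued by $\exp(\epsilon\xi)$. The first-order change of the measure is linear in the gluing data.

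Inserting the current at a point $s\in\ell$ is the same as gluing by $\xi/(w-s)$ along a slightly larger circle, and by its negative along a slightly smaller one. After integration over $s$, Cauchy's formula removes the first gluing and turns the second into $\xi$. The change of the measure is therefore $\frac1{2\pi i}\oint_\ell ds\,\langle S(s)\rangle$. Dividing by $PGL_2$ gives $\delta_SW_C$ on one side, and the \v Cech formula for $\int_C\langle S\rangle$ on the other.

Call $n$ \emph{indecomposable} if it is not a sum of two or more nonzero degrees $n'$ with $Y_{n'}\neq\emptyset$. Since $M$ is complete, any point of $Y_n$ factors as
\[
\phi^i=\phi^i_{\rm reg}\prod_c(z-c)^{q_i\cdot n^{(c)}},
\]
where $\phi_{\rm reg}$ is a map to $M$ and each $n^{(c)}$ is the degree of a point-like instanton. For indecomposable $n$, a point of $Y_n$ is therefore either a map to $M$ or a point of $Y^0_n$. Then $\cN_n$ is just the space of one-pointed rational curves of degree $n$. If these curves are all rigid, the theorem says that
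\begin{equation}\label{curves}
\sum_C\delta_SW_C=0\qquad\text{for all }S\in H^1(\cQ).
\end{equation}
Using only (\ref{kahler}) and $H^1(\Omega^1_M)=H^2(M,\C)$, we obtain (\ref{friedman}). Pairing it with an ample toric class gives $\sum_CW_C=0$.

Equation (\ref{friedman}) has two purely geometric consequences. First, if the class of $C$ is not in the span of the classes of the other curves of degree $n$, then $\cV|_C$ is nontrivial. Second, suppose the curves are disjoint. Those on which $\cV$ is trivial then satisfy a linear relation with all coefficients nonzero. By the criterion of Friedman and Tian \cite{Friedman,Tian}, the nodal threefold obtained by contracting them can be smoothed.

\subsection{Non-Abelian gauge groups}

The proof extends to any connected reductive $G$. The sums of line bundles in (\ref{complexes}) become associated bundles, with the adjoint bundle in place of $\cO^R$. We impose (\ref{anom}) on the weights of a maximal torus, including the roots, and we keep the definition of a smooth geometric phase. The theorem then holds with $\cA$ the sheaf of infinitesimal automorphisms of $M$, $\cV$ and the principal $G$-bundle on $M$. It covers all K\"ahler and bundle moduli, and those complex structure moduli along which the principal bundle deforms. Two steps need a new justification.

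The first is (\ref{GS}). Each component of the stack of $G$-bundles on $\P^1$ is smooth and has a dense open point. Every bundle reduces to the maximal torus. By (\ref{anom}), this torus acts trivially on the ratio of the two sides of (\ref{GS}) at every point. The ratio is therefore trivial over the open point, whose automorphism group is connected. At the generic point of a boundary divisor, the torus acts on the normal line $H^1({\rm ad})$ by a root. An invariant trivialization can thus have neither a zero nor a pole there. It extends to the whole component and is unique up to scale, so it is $SL_2$-invariant as before.

The second is properness. Choose semi-invariants that embed $M$ in $\P^N$. The space of degree $n$ quasimaps from a parametrized $\P^1$ to $M$ is proper \cite{CKM}. It maps to the corresponding space for $\P^N$, in a positive degree. The space $Y_n$ is the preimage of its counterpart for $\P^N$, and we define $Y_n^0$ as a preimage too. Then $\widehat\cN_n$ is proper and representable over its counterpart, which is proper by Section \ref{ss:moduli}.

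\section{Outlook}\label{s:outlook}

We have found that a smooth anomaly-free linear model has no instanton tadpoles, and that nothing stronger holds in general. The moduli it omits do not destabilize it, but they may become massive. It would be useful to have a general formula for these masses. Such a formula might explain why they vanish in many of the examples of \cite{AP}.

In a decomposable sector, $\cN_n$ also contains multiple covers and curves dressed with point-like instantons. The theorem concerns the sum of all these contributions, as is natural in the gauge theory. We make no claim about the smooth curves alone in such a sector. Separating the contributions would require the (0,2) mirror map, which we have not constructed.

Finally, we used anomaly cancellation in the gauge theory, which is stronger than the Bianchi identity on $M$. The theorem says nothing about backgrounds that violate (\ref{anom}), such as the models with five-branes in \cite{BLOR2}. Orbifold and hybrid phases also remain to be treated.

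\appendix
\section{Determinants and duality}

\subsection{The Pfaffian}

A perfect complex of amplitude $[0,1]$ and rank zero is locally a square matrix. The determinants of these matrices glue to a section of the inverse determinant line \cite{KM}. The stack of all such complexes is smooth and has spaces of matrices as charts. Pulling the section back from this stack defines $\Pf$ over any derived base, compatibly with group actions.

\subsection{The line $\cD$}

Suppose that two families of perfect complexes $\cF',\cF$ on $\P^1$ are identified over $\C$. For large $N$ the identification extends to a morphism $\cF'(-N\infty)\to\cF$, and any two extensions agree after increasing $N$. The cone of this morphism is supported at $\infty$, as is the cone of $\cF'(-N\infty)\to\cF'$. The ratio of their determinants is $\lambda(\cF)\otimes\lambda(\cF')^{-1}$. This line therefore depends only on the restrictions of $\cF$ and $\cF'$ to the formal disc at $\infty$, and on their identification over the punctured disc.

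Now let $\cO(Q)_f$ be the line bundles on $\P^1$ associated to the extended gauge bundle. Since $\exp(z\xi)=1+z\xi$, the maps $E$ and $J$ have at most simple poles in frames of these bundles. So
\[
\bV'_f=\big[\,\cO^m(-\infty)\to\oplus_I\cO(Q_I)_f\to\oplus_\alpha\cO(m_\alpha)_f(\infty)\,\big]
\]
is a complex on $\P^1$, and it agrees with $\bV_f$ over $\C$. Its determinant differs from the right side of (\ref{GS}) only by fibers at $\infty$. Hence $\lambda(\bV_f)$ is the right side of (\ref{GS}) times a line constructed from data on the formal disc. Those data are pulled back from $\cL$.

The same construction applies to $\bT_f$. We define $\cD$ as the ratio of the two local lines, and (\ref{GS}) then gives (\ref{D}). Every step is natural under $\Aff$ and independent of $n$. At $\xi=0$ the complexes $\bV_f$ and $\bT_f$ have the untwisted bundles as their terms, which trivializes $\cD$.

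\subsection{The space $\cY_n$}

Locally on $\cB$, extend the jet $\xi$ to a section of $\cA$ over an open set $U\subset M$. Glue $\C\times\fZ$ to $(\P^1\setminus0)\times U$ along $\C^*\times U$ by $\exp(z\xi)$. Then $\cY_n$ is the degree $n$ part of the space of sections of the resulting stack that pass through $y$ at $\infty$. Spaces of sections over a proper curve are algebraic, with tangent complex the cohomology of the vertical tangent complex \cite{HLP}. In our case this is $R\Gamma(\bT_f(-\infty))$. It has amplitude $[0,1]$, so $\cY_n\to\cB$ is quasi-smooth.

The fiber of the extended gauge bundle at $\infty$ is identified with the fiber over $y$. For large $N$, the sections of $\oplus_i\cO(q_i)_f(N\infty)$ therefore form an $\Aff$-equivariant vector bundle over $\cB$. The fields $\phi^i$ map $\cY_n$ into this bundle. The map is a closed embedding, because by (\ref{poly}) it is one over $M$. For non-Abelian $G$, the vector bundle is replaced by the smooth stack of $G$-bundles framed at $\infty$ and equipped with such sections.

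For a quasi-smooth closed embedding, the relative dualizing complex is the determinant of the normal bundle, shifted by the codimension \cite[vol.~II, ch.~9, \S7]{GR}. It follows that the dualizing complex of $\cY_n$ is $K_{\cY_n}[3]$, equivariantly, with $K_{\cY_n}$ as in (\ref{insert}). The only other facts we use are the existence of trace maps for proper morphisms and their compatibility with composition; see \cite{GR} for derived spaces and \cite{Nironi} for Deligne--Mumford stacks.

\begin{thebibliography}{99}
\bibitem{DSWW} M.~Dine, N.~Seiberg, X.~G.~Wen and E.~Witten, ``Nonperturbative effects on the string world sheet,'' Nucl.\ Phys.\ B278 (1986) 769.
\bibitem{SW} E.~Silverstein and E.~Witten, ``Criteria for conformal invariance of (0,2) models,'' hep-th/9503212.
\bibitem{Phases} E.~Witten, ``Phases of $N=2$ theories in two dimensions,'' hep-th/9301042.
\bibitem{BS} A.~Basu and S.~Sethi, ``World-sheet stability of (0,2) linear sigma models,'' hep-th/0303066.
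\bibitem{BW} C.~Beasley and E.~Witten, ``Residues and world-sheet instantons,'' hep-th/0304115.
\bibitem{BP} M.~Bertolini and M.~R.~Plesser, ``Worldsheet instantons and (0,2) linear models,'' JHEP 08 (2015) 081, arXiv:1410.4541.
\bibitem{Proto} Y.~Proto, ``Calabi--Yau linear models with abelian bundles,'' arXiv:2611.25101.
\bibitem{BLOR2} E.~I.~Buchbinder, A.~Lukas, B.~A.~Ovrut and F.~Ruehle, ``Heterotic instantons for monad and extension bundles,'' arXiv:1912.07222.
\bibitem{AP} P.~S.~Aspinwall and M.~R.~Plesser, ``Elusive worldsheet instantons in heterotic string compactifications,'' arXiv:1106.2998.
\bibitem{BO} E.~I.~Buchbinder and B.~A.~Ovrut, ``Non-vanishing superpotentials in heterotic string theory and discrete torsion,'' arXiv:1611.01922.
\bibitem{BLOR1} E.~I.~Buchbinder, A.~Lukas, B.~A.~Ovrut and F.~Ruehle, ``Heterotic instanton superpotentials from complete intersection Calabi--Yau manifolds,'' arXiv:1707.07214.
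\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, ``Stable quasimaps to GIT quotients,'' arXiv:1106.3724.
\bibitem{Zhou} Y.~Zhou, ``Quasimap wall-crossing for GIT quotients,'' arXiv:1911.02745.
\bibitem{KV} M.~Kapranov and E.~Vasserot, ``Formal loops IV: chiral differential operators,'' math/0612371.
\bibitem{WittenD} E.~Witten, ``World-sheet corrections via D-instantons,'' hep-th/9907041.
\bibitem{WittenCDO} E.~Witten, ``Two-dimensional models with (0,2) supersymmetry: perturbative aspects,'' hep-th/0504078.
\bibitem{Tan} M.-C.~Tan, ``Two-dimensional twisted sigma models and the theory of chiral differential operators,'' hep-th/0604179.
\bibitem{MS} I.~V.~Melnikov and E.~Sharpe, ``On marginal deformations of (0,2) non-linear sigma models,'' arXiv:1110.1886.
\bibitem{AGS} L.~B.~Anderson, J.~Gray and E.~Sharpe, ``Algebroids, heterotic moduli spaces and the Strominger system,'' arXiv:1402.1532.
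\bibitem{DS} X.~de la Ossa and E.~E.~Svanes, ``Holomorphic bundles and the moduli space of $N=1$ supersymmetric heterotic compactifications,'' arXiv:1402.1725.
\bibitem{Friedman} R.~Friedman, ``Simultaneous resolution of threefold double points,'' Math.\ Ann.\ 274 (1986) 671.
\bibitem{Tian} G.~Tian, ``Smoothing 3-folds with trivial canonical bundle and ordinary double points,'' in \emph{Essays on Mirror Manifolds}, International Press, 1992.
\bibitem{KM} F.~Knudsen and D.~Mumford, ``The projectivity of the moduli space of stable curves I: preliminaries on det and Div,'' Math.\ Scand.\ 39 (1976) 19.
\bibitem{HLP} D.~Halpern-Leistner and A.~Preygel, ``Mapping stacks and categorical notions of properness,'' arXiv:1402.3204.
\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A Study in Derived Algebraic Geometry}, vols.~I and II, AMS, 2017.
\bibitem{Nironi} F.~Nironi, ``Grothendieck duality for Deligne--Mumford stacks,'' arXiv:0811.1955.
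\end{thebibliography}

\end{document}
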